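\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Oo}{\mathcal{O}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title[Preprojective algebras and non-Abelian discrete systems]{Preprojective algebras and non-Abelian discrete systems:\\ Lax pairs and degree growth for all affine types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Noumi--Yamada birational representation of the Weyl group is lifted to the free skew field for every generalised Cartan matrix. This gives non-abelian discrete systems of additive Painlev\'e type for all affine root systems, the exceptional ones included. Isomonodromic Lax pairs and a quasideterminant formula for the general solution are constructed from deformed preprojective algebras. In the simply laced case, the degree of every group element on $N\times N$ matrices is computed exactly, and the autonomous limits are shown to have first integrals in involution, parametrised by a deformed Kleinian singularity.
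\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Discrete Painlev\'e equations are translations in affine Weyl groups. H.~Sakai obtained them from rational surfaces \cite{Sak01}. M.~Noumi and Y.~Yamada \cite{NY98} started from the group instead. With a generalised Cartan matrix $C=(c_{ij})$ and a suitable matrix $U=(u_{ij})$ they associated the birational representation
\begin{equation}\label{eq:s}
s_i(\alpha_j)=\alpha_j-c_{ij}\,\alpha_i,\qquad s_i(f_j)=f_j+u_{ij}\,\alpha_i\,f_i^{-1},
\end{equation}
and so attached a discrete system to each affine root system.

Non-commutative analogs are of two kinds. The quantum ones, due to H.~Nagoya in type $A$ \cite{Nag04} and to G.~Kuroki for symmetrisable $C$ \cite{Kur11}, impose commutation or Serre relations on the $f_i$. The non-abelian ones, such as the matrix Painlev\'e systems \cite{Kaw15} and their symmetries \cite{BGS23}, impose no relations. In the second setting I.~Bobrova \cite{Bob24} established \eqref{eq:s} for the type $A_n^{(1)}$, found a Lax pair for the related differential system, and derived non-abelian $d$-Painlev\'e equations. Lax pairs and Hamiltonian structures for the discrete systems were given there in one example and otherwise left as problems. Her later papers treat the sixth $q$-Painlev\'e equation \cite{Bob25}, the first discrete Painlev\'e hierarchy \cite{Bob26a}, and a multiplicative representation of type $D$, whose dynamics is realised on quantum tori \cite{Bob26b}. See also \cite{DN20} for type $A$. We do not know of a treatment of \eqref{eq:s} in free variables for a general $C$.

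We give such a treatment here. The group relations are easy to obtain. The main difficulty is integrability, since loop algebras of type $E$, the expected source of Lax pairs, have no evident version over a non-commutative ring. We use instead a Lax operator whose spectral parameter is a module over the deformed preprojective algebra of the Dynkin diagram. The reflection functors of W.~Crawley-Boevey and M.~Holland \cite{CBH98} then produce exactly the formulas \eqref{eq:s}.

\medskip
Let us fix the setting. The index set $I$ is finite, $K=\C(\alpha_i,\ i\in I)$, and $\R$ is the free skew field over $K$ on the elements $f_i$, $i\in I$. We also use the \emph{matrix version}, in which the $f_i$ are $N\times N$ matrices with independent entries. We write $W$ for the Weyl group, $\Lambda_k$ for the fundamental weights, $\rho=\sum\Lambda_k$, and $\hgt(\sum d_i\alpha_i)=\sum d_i$.

In Section~\ref{sec:W} we show that \eqref{eq:s} defines a representation of $W$ on $\R$ for every pair $(C,U)$ allowed in \cite{NY98} (Theorem~\ref{thm:rep}). For example, if the Dynkin diagram is bipartite, reflecting alternately at its two colour classes gives the system
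\begin{align*}
f_j(m+1)-f_j(m-1)&=\sum_i u_{ij}\,a_i(m)\,f_i(m)^{-1},\\
a_j(m+1)+a_j(m-1)&=-\sum_{i\ne j}c_{ij}\,a_i(m),
\end{align*}
where $f_i(m)\in\R$ and $a_i(m)\in K$ are defined when $i$ has colour $m \bmod 2$.

The remaining results assume the skew-symmetry condition \eqref{eq:bal}. Section~\ref{sec:L} introduces the Lax operator and expresses the general solution by quasideterminants (Theorem~\ref{thm:sol}). Section~\ref{sec:deg} shows that all the affine systems have at most quadratic degree growth, for every matrix size. For simply laced $C$ and $U$ non-zero on every edge, the degree is
\[
\deg_N(w)=1+N\,\hgt(\rho-w\rho),\qquad w\in W
\]
(Theorem~\ref{thm:deg}). Section~\ref{sec:aff} concerns the affine types. In the simply laced case the translations are Poisson maps, and their autonomous limits have first integrals in involution (Theorem~\ref{thm:int}). Our main result, Theorem~\ref{thm:lax}, gives isomonodromic Lax pairs in every affine type. It applies to all translations in $W$ if $C$ is simply laced, and to a power of each translation otherwise. Two Lax operators are written out in Appendix~\ref{app}.

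\begin{rem}
Several tools are borrowed. The realisation of preprojective algebras by differential operators is a form of the Conze embedding of \cite{CB99}. Discrete isomonodromy is viewed as twisting on a non-commutative surface in \cite{Rai16}. Theorem~\ref{thm:sol} is in the spirit of Wilson's determinant formula \cite{Wil98}. Degrees of commutative systems are computed from divisor classes in \cite{Tak01,TT09}. Reflection functors act on integrable systems also in \cite{Boa09,Sil19}, where the quiver variety is the phase space. Here it is the space of spectral parameters.
\end{rem}

\begin{rem}
We do not prove that the integrals of Theorem~\ref{thm:int} form a complete set. Among the tables of B\"acklund transformations in \cite{Bob24}, the reflections for P$_4$, P$_5$ and P$_6$ have the form \eqref{eq:s}. Those for P$_2$ and P$_3$ do not, and they are not treated here.
\end{rem}

\section{Weyl groups and non-abelian dynamics}\label{sec:W}

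Throughout, $U$ is a complex matrix with $u_{ij}=0$ whenever $i=j$ or $c_{ij}=0$. We call $U$ \emph{admissible} if, for $(c_{ij},c_{ji})=(-1,-1)$, $(-2,-1)$, $(-3,-1)$, one has $u_{ij}=-\gamma\,u_{ji}$ with $\gamma$ in $\{1\}$, $\{1,2\}$, $\{1,\frac32,2,3\}$ respectively. By \cite[Theorem~1.1]{NY98}, for admissible $U$ and commuting $f_i$ the formulas \eqref{eq:s} define a representation of $W$. We call $U$ \emph{balanced} if
\begin{equation}\label{eq:bal}
u_{ij}\,c_{ji}+u_{ji}\,c_{ij}=0\qquad\text{for all } i,j.
\end{equation}
Balanced matrices are admissible. For simply laced $C$, that is, $c_{ij}\in\{0,-1\}$ for $i\ne j$, both conditions say that $U$ is skew-symmetric.

\begin{thm}\label{thm:rep}
For any generalised Cartan matrix $C$ and any admissible $U$, the formulas \eqref{eq:s} define a representation of $W$ on $\R$. The same holds in the matrix version.
\end{thm}

\begin{proof}
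The map $s_i$ is an involution of the free algebra with $f_i$ inverted. So it extends to the universal skew field of fractions of this ring, which is $\R$ \cite{Coh95}.

Fix $i\ne j$ and put $x=f_i$, $y=f_j$, $z=xy$. For non-zero $\varphi,\psi\in K(z)$,
\[
(\varphi\,x)^{-1}=y\,(z\varphi)^{-1},\qquad (y\,\psi)^{-1}=(z\psi)^{-1}x .
\]
Let $w$ be a word in $s_i,s_j$. The recursion $ws_i(f_k)=w(f_k)+u_{ik}\,w(\alpha_i)\,w(x)^{-1}$ and its analog for $s_j$ give by induction
\[
w(x)\in K(z)\,x,\qquad w(y)\in y\,K(z),\qquad w(f_k)=f_k+\varphi_k(z)\,x+y\,\psi_k(z).
\]
The rational functions $\varphi_k,\psi_k$ are computed by the same recursion whether or not the variables commute. If $w$ is a Coxeter relator, the commutative theorem gives $\varphi_kx+\psi_ky=0$ in $K(x,y)$. Since $x/y\notin K(xy)$, we get $\varphi_k=\psi_k=0$.
\end{proof}

For $w=s_{i_1}\cdots s_{i_l}$, the data $(w(\alpha),w(f))$ are obtained from $(\alpha,f)$ by applying \eqref{eq:s} to the current values, first at $i_1$, then at $i_2$, and so on. In particular,
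\begin{equation}\label{eq:sigma}
w(f_j)=f_j+\sum_k u_{kj}\,\sigma_k(w),\qquad
\sigma_k(w)=\sum_{m:\ i_m=k}s_{i_1}\cdots s_{i_{m-1}}(\alpha_kf_k^{-1}).
\end{equation}
When $C$ is affine, each translation $T\in W$ defines a discrete system $\bar\alpha=T(\alpha)$, $\bar f=T(f)$.

\section{Lax operators}\label{sec:L}

\subsection{Reflection functors}
Let $\Gamma$ be a locally finite graph without loops or multiple edges, and let $U$ be skew-symmetric and supported on its edges. For adjacent vertices $i\sim j$ choose signs $\varepsilon_{ij}=-\varepsilon_{ji}$ and numbers $g_{ij}\in\C$ with
\[
u_{ij}=\varepsilon_{ji}\,g_{ij}\,g_{ji}.
\]
By an \emph{$\alpha$-module} we mean a module $M$ over the deformed preprojective algebra. It consists of spaces $M_i$, almost all zero, and maps $x_{ij}\colon M_j\to M_i$ for $i\sim j$, such that
\begin{equation}\label{eq:pp}
\sum_{j\sim i}\varepsilon_{ij}\,x_{ij}\,x_{ji}=\alpha_i\qquad\text{on } M_i .
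\end{equation}
The $M_i$ may be vector spaces, or right modules over a ring in which the $\alpha_i$ are central. The \emph{Lax operator} is the block matrix $L_M(f)$ with
\begin{equation}\label{eq:L}
L_{ii}=f_i\otimes 1_{M_i},\qquad L_{ij}=g_{ij}\,(1\otimes x_{ij})\quad(i\sim j),
\end{equation}
and all other blocks zero. The $f$'s commute with the $x$'s, and we omit the tensor signs.

We recall the reflection functor of \cite{CBH98}. Suppose that $\alpha_i$ is invertible. Put $V=\bigoplus_{j\sim i}M_j$ and
\[
\iota=(x_{ji})_j\colon M_i\to V,\qquad \pi=(\varepsilon_{ij}x_{ij})_j\colon V\to M_i,
\]
so that $\pi\iota=\alpha_i$. Define $M'$ by replacing $M_i$ with the direct summand $M_i'=\ker\pi$ of $V$, the map $\iota$ with the inclusion $\iota'$, and the map $\pi$ with $\pi'=\iota\pi-\alpha_i$. Then $\pi'\iota'=-\alpha_i$ and
\begin{equation}\label{eq:refl}
x'_{ji}\,x'_{ij}=x_{ji}\,x_{ij}-\varepsilon_{ij}\,\alpha_i,\qquad x'_{ji}\,x'_{ik}=x_{ji}\,x_{ik}\quad(j\ne k).
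\end{equation}
Hence $M'$ is an $s_i(\alpha)$-module. For a word $w=s_{i_1}\cdots s_{i_l}$, we denote by $M^w$ the $w(\alpha)$-module obtained by reflecting at $i_1,\dots,i_l$ in this order.

\begin{lem}\label{lem:schur}
The operators $L_M(f)$ and $L_{M'}(s_i(f))$ have the same Schur complement with respect to the $i$-th diagonal block.
\end{lem}

\begin{proof}
Let $\bullet$ stand for all vertices other than $i$. Then
\begin{equation}\label{eq:LDU}
L_M(f)=\begin{pmatrix}1&0\\ L_{\bullet i}f_i^{-1}&1\end{pmatrix}
\begin{pmatrix}f_i&0\\0&S\end{pmatrix}
\begin{pmatrix}1&f_i^{-1}L_{i\bullet}\\0&1\end{pmatrix},
\end{equation}
where $S_{jk}=L_{jk}-g_{ji}\,g_{ik}\,f_i^{-1}x_{ji}\,x_{ik}$, the last term being present only for $j,k\sim i$. By \eqref{eq:refl}, replacing $M$ with $M'$ changes only the blocks $S_{jj}$ with $j\sim i$. It adds to them $\varepsilon_{ij}g_{ij}g_{ji}\alpha_if_i^{-1}=-u_{ij}\alpha_if_i^{-1}$. Replacing $f_j$ with $s_i(f_j)$ cancels this term.
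\end{proof}

The construction and the lemma apply equally to a simultaneous reflection at any set of pairwise non-adjacent vertices, because the corrections add up.

\subsection{Coverings}\label{sec:cov}
Now let $C$ be arbitrary and $U$ balanced. A \emph{covering} of $C$ is a graph $\Gamma$ with a map of its vertices onto $I$, such that no edge lies within a fibre and each vertex over $j$ has exactly $-c_{ij}$ neighbours over $i\ne j$. One exists: grow a tree for each component of the Dynkin diagram. If $C$ is simply laced, we take the diagram itself. If $C$ is affine, we take a simply laced affine diagram that folds to it \cite[\S14.1]{Lus93}. For $A_1^{(1)}$ this is the square.

Pull $\alpha$ and $f$ back to $\Gamma$. For adjacent vertices $v$ over $i$ and $v'$ over $j$, put $u_{vv'}=-u_{ij}/c_{ij}$. This matrix is skew-symmetric by \eqref{eq:bal}. The simultaneous reflection at all vertices over $i$ keeps $\alpha$ and $f$ constant on fibres, and acts on them by \eqref{eq:s}. Thus every word in $W$ lifts to $\Gamma$, and Lemma~\ref{lem:schur} applies to the lift.

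\subsection{The general solution}

\begin{thm}\label{thm:sol}
Let $U$ be balanced and $w\in W$. For $k\in I$ write $\Lambda_k-w\Lambda_k=\sum_jd_{kj}\alpha_j$. There are a square matrix $X_k$, a row $b_k$ and a column $c_k$, all of size $\sum_jd_{kj}$ and with entries in $K$, such that
\[
w(f_j)=f_j-\sum_ku_{kj}\;b_k\,L_k^{-1}c_k,\qquad L_k=\diag\big(f_i\,1_{d_{ki}}\big)_{i\in I}+X_k .
\]
\end{thm}

\begin{proof}
Fix $k$. Join a new vertex $\infty$ to one vertex $v$ of the covering over $k$, with $\varepsilon_{\infty v}=g_{\infty v}=g_{v\infty}=1$. Put $f_\infty=0$ and $\alpha_\infty=w\Lambda_k-\Lambda_k$. Each reflection at $k$ adds the current value of $\alpha_k$ to $\alpha_\infty$, and that of $\alpha_kf_k^{-1}$ to $f_\infty$. Since $\Lambda_k-w\Lambda_k=\sum_{m:\,i_m=k}s_{i_1}\cdots s_{i_{m-1}}(\alpha_k)$, at the end of the word we have $\alpha_\infty=0$ and $f_\infty=\sigma_k(w)$. For these final data, the space $K$ placed at $\infty$ is a module, and its Lax operator is $\sigma_k(w)$.

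Now reflect at $i_l,\dots,i_1$. This restores the initial data and produces a module $M$. If $d_j$ is the total dimension over $j$, a reflection at $i$ acts on the weight $\Lambda_k-\sum d_j\alpha_j$ by $s_i$. Hence $d_j=d_{kj}$ for $M$.

Let $b_k$ and $c_k$ be the off-diagonal parts of the row and the column of $L_M(f)$ at $\infty$, and let $L_k$ be the complementary block. Schur complements can be taken in stages. So, by Lemma~\ref{lem:schur}, each step preserves both the invertibility of this block and the quasideterminant $f_\infty-b_kL_k^{-1}c_k$. Thus $\sigma_k(w)=-b_kL_k^{-1}c_k$, and \eqref{eq:sigma} finishes the proof.
\end{proof}

\section{Degree growth}\label{sec:deg}

Consider the matrix version. Let $\deg_N(w)$ be the degree of $f\mapsto w(f)$ as a birational map of the projective space of dimension $|I|N^2$ over $K$.

\begin{thm}\label{thm:deg}
Let $U$ be balanced and $N\ge1$.
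\begin{itemize}
\item[(a)] For all $w\in W$ we have $\deg_N(w)\le1+N\hgt(\rho-w\rho)$. In particular, $\deg_N(T^m)=O(m^2)$ for a translation $T$ of any affine type.
\item[(b)] Let $C$ be simply laced and connected, $|I|\ge2$, and $u_{ij}\ne0$ on all edges. Then equality holds in {\rm(a)}. If $C$ is also affine, with Coxeter number $h$ and $(\alpha_i,\alpha_i)=2$, the translation by $\mu$ has degree
\[
\deg_N(t_\mu)=1+\tfrac12\,N\,h^2\,(\mu,\mu).
\]
\end{itemize}
\end{thm}

\begin{proof}
Under the scaling $f\mapsto tf$ with $t\to\infty$, induction on $w$ shows that $w(f_j)$ becomes $tf_j+O(t^{-1})$. Therefore $\deg_N(w)=1+\deg Q_w$, where $Q_w$ is the least common denominator of all entries of the $w(f_j)$.

(a) By Theorem~\ref{thm:sol}, $Q_w$ divides $\prod_k\det L_k$, which has degree $N\hgt(\rho-w\rho)$. A translation satisfies $(T-1)^3=0$ on weights, which gives the quadratic bound.

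(b) Let $K[f]$ be the polynomial ring in the matrix entries. Let $o_k$ be the order of vanishing along $\det f_k=0$, and consider the valuation $e_k=o_k\circ s_k$. By \eqref{eq:s}, the minimum of $e_k$ on the entries of $f_j$ is $-1$ for $j\sim k$, and $0$ otherwise. For $j\sim k$ we have $s_k(\det f_j)=\det(f_jf_k+u_{kj}\alpha_k)/\det f_k$, and the numerator has a non-zero constant term. Hence $e_k(\det f_j)$ is $1$ for $j=k$, is $-1$ for $j\sim k$, and is $0$ otherwise. So the $e_k$ differ from each other and from the valuations given by irreducible polynomials. Let $\mathcal V$ be the set of valuations of both kinds.

\emph{We claim that $W$ permutes $\mathcal V$.} The reflection $s_i$ exchanges $o_i$ and $e_i$. It permutes the other polynomial valuations, being an automorphism of $K[f][1/\det f_i]$. It remains to show that $s_i$ fixes $e_k$ for $k\ne i$, that is, that $s=s_ks_is_k$ fixes $o_k$.

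If $i\not\sim k$, then $s=s_i$ fixes $f_k$, and we are done. If $i\sim k$, put $x=f_k$, $y=f_i$, $z=xy$, $a=u_{ki}\alpha_k$ and $b=u_{ki}\alpha_i$. The three reflections successively replace $y$ by $x^{-1}(z+a)$, then $x$ by
\[
s(x)=(z-b)(z+a)^{-1}x,\qquad\text{and then $y$ by}\qquad s(y)=y\,(z+a)(z-b)^{-1}.
\]
So $s(z)=z$, while $s(a)=-b$ and $s(b)=-a$. By \eqref{eq:sigma}, each $s(f_j)-f_j$ is a linear combination of $s(x)-x$ and $s(y)-y$. Thus $s$ is an involution of $K[f][1/\det((z+a)(z-b))]$, and it multiplies the prime element $\det x$ by a unit. The claim follows.

Consider divisors, that is, integer combinations of elements of $\mathcal V$, with the action $w\cdot v=v\circ w^{-1}$. We have shown that
\begin{equation}\label{eq:div}
\dv(\det f_i)=s_i\cdot e_i+e_i-\sum_{j\sim i}e_j .
\end{equation}
Let $\tau_k(w)$ be the irreducible polynomial defining $w\cdot e_k$ if this valuation is polynomial, and let $\tau_k(w)=1$ otherwise. Within $\mathcal V$, the collection of entries of the $w(f_j)$ has poles exactly at the distinct valuations $w\cdot e_k$, and these poles are simple. Hence $Q_w=\prod_k\tau_k(w)$.

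Applying $w$ to \eqref{eq:div}, we get, up to a factor in $K$,
\begin{equation}\label{eq:tau}
\det w(f_i)=\tau_i(ws_i)\,\tau_i(w)\Big/\prod_{j\sim i}\tau_j(w).
\end{equation}
The left side has degree $N$ by the scaling argument. So the numbers $m_k(w)=\deg\tau_k(w)$ satisfy $m_k(1)=0$ and
\[
m_i(ws_i)=N-m_i(w)+\sum_{j\sim i}m_j(w),\qquad m_k(ws_i)=m_k(w)\quad(k\ne i).
\]
The numbers $N\hgt(\Lambda_k-w\Lambda_k)$ satisfy the same recursion, because $ws_i\Lambda_i=w\Lambda_i-w\alpha_i$ and $w\alpha_i=\alpha_i-\sum_jc_{ji}(\Lambda_j-w\Lambda_j)$. Summing over $k$ proves the equality.

Finally, $t_\mu\rho=\rho+h\mu-\big((\rho,\mu)+\frac12h(\mu,\mu)\big)\delta$ by \cite[(6.5.2)]{Kac90}, where $\delta$ is the null root. Since $\hgt\mu=(\rho,\mu)$ and $\hgt\delta=h$, the last formula follows.
\end{proof}

\begin{rem}
The set $\mathcal V$ plays the role of the prime divisors of a space of initial conditions, and the claim is singularity confinement in codimension one. Formula \eqref{eq:tau} is the matrix form of the multiplicative formula of \cite{NY98}. For polynomiality of the commutative $\tau$-functions see \cite{NY01}.
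\end{rem}

\begin{rem}
Permuting the $f_i$ does not change degrees, and diagram automorphisms fix $\rho$. So (b) also covers the shift operator $T_1$ of the $A_n^{(1)}$ system of \cite{Bob24}, for which $(\mu,\mu)=n/(n+1)$. We get $\deg_N(T_1^m)=1+\frac12Nn(n+1)m^2$. For a root translation $T$ of type $E_8^{(1)}$, we get $\deg_N(T^m)=1+900Nm^2$.
\end{rem}

\section{Systems of affine type}\label{sec:aff}

Let $\Gamma$ be a simply laced affine diagram, $\delta=\sum\kappa_i\alpha_i$ its null root and $h=\sum\kappa_i$. Since $\sum_{j\sim i}\kappa_j=2\kappa_i$, reflections preserve the dimension vector $\kappa=(\kappa_i)$.

\subsection{First integrals}\label{sec:int}
In this subsection the $\alpha_i$ are numbers with $\delta=0$, so that translations fix $\alpha$. We work over $\C$, but any algebraically closed field of characteristic zero will do. We call $\alpha$ \emph{regular} if no real root vanishes at it. Let $\Rep_\alpha$ be the scheme of $\alpha$-module structures on the spaces $\C^{\kappa_i}$, and let $S_\alpha$ be its affine quotient by $\prod GL(\kappa_i)$. We use the following known facts.
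\begin{itemize}
\item[(F1)] $\Rep_\alpha$ is a reduced irreducible complete intersection of dimension $1+\sum\kappa_i^2$, and its general point is simple. The dimension vector of any simple $\alpha$-module is a positive root vanishing at $\alpha$ \cite[Theorem~1.2]{CB01}.
\item[(F2)] Invariant polynomials of a given degree in the $x_{ij}$ are spanned by products of traces along closed paths of that total length \cite{LP90}.
\item[(F3)] $\C[S_0]\cong\C[v_1,v_2]^H$ as graded rings, where $H\subset SL_2(\C)$ is the non-trivial finite group with McKay graph $\Gamma$ \cite[\S8]{CBH98}.
\end{itemize}
By (F1), the leading forms of the independent equations \eqref{eq:pp} are a regular sequence. So the filtration by degree has $\gr\C[\Rep_\alpha]=\C[\Rep_0]$, which is a domain, and $\gr\C[S_\alpha]=\C[S_0]$. Thus $S_\alpha$ is a deformed Kleinian singularity. For regular $\alpha$, all points of $\Rep_\alpha$ are simple.

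\begin{lem}\label{lem:tr}
Let $w(\alpha)=\alpha$, and suppose that all reflections in the word $w$ are defined. Then $M\in\Rep_\alpha$ and $M^w$ have the same traces along all closed paths.
\end{lem}

\begin{proof}
A closed path of positive length can be started at a vertex other than $i$. By \eqref{eq:refl}, a reflection at $i$ changes its trace by a combination of traces of shorter paths. So, by (F2), the map $M\mapsto M^w$ induces an endomorphism $\theta$ of $\C[S_\alpha]$ for which $\theta-1$ lowers the degree.

Suppose that $\theta\ne1$. Then $\log\theta$ is a non-zero derivation, and its leading part is a non-zero derivation of negative degree of $\C[v_1,v_2]^H$. As $H$ acts freely outside the origin, this derivation lifts to an $H$-invariant polynomial vector field on $\C^2$. The field has negative degree, so it is constant. But $H$ fixes no non-zero vector, a contradiction.
\end{proof}

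On tuples $f=(f_i)$ of $N\times N$ matrices consider the Poisson bracket
\[
\{\Phi,\Phi'\}=\sum_{i,j}u_{ij}\tr(\nabla_i\Phi\,\nabla_j\Phi'),\qquad d\Phi=\sum_i\tr(\nabla_i\Phi\,df_i).
\]
The map $f\mapsto s_i(f)$ is the flow of the Hamiltonian $\log\det f_i$ for time $\alpha_i$. Hence $W$ acts by Poisson maps, for any value of $\delta$.

\begin{thm}\label{thm:int}
Let $\alpha$ be regular with $\delta=0$. For $M\in\Rep_\alpha$ put $D_M(f)=\det L_M(f)$.
\begin{itemize}
\item[(a)] Each $D_M$ is a first integral of every translation $T\in W$.
\item[(b)] $\{D_M,D_{M'}\}=0$ for all $M,M'\in\Rep_\alpha$.
\item[(c)] If $u_{ij}\ne0$ on all edges and $N$ is large, distinct points of $S_\alpha$ give distinct polynomials $D_M$.
\end{itemize}
\end{thm}

\begin{proof}
(a) Reflections preserve $\kappa$, so \eqref{eq:LDU} and Lemma~\ref{lem:schur} give $D_M(f)=D_{M^T}(T(f))$. The simple modules $M$ and $M^T$ have equal traces, so they are isomorphic.

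(b) We may assume that $M\not\cong M'$. Put $L=L_M$, $L'=L_{M'}$, $G=L^{-1}$ and $G'=L'^{-1}$. Let $E(M,M')$ be the sum of the spaces $\Hom(M_j,M_i')$ over ordered pairs $i\sim j$. It has dimension $2\sum\kappa_i^2$ and is dual to $E(M',M)$ under
\[
\omega(\xi,\zeta)=\sum\varepsilon_{ij}\tr(\xi_{ij}\zeta_{ji}).
\]
Write $\hat\xi=(g_{ij}\xi_{ij})$. The gradient $\nabla_i\log D_M$ is the partial trace of $G_{ii}$ over $M_i$. Taking matrix units as a basis, we find
\begin{equation}\label{eq:br}
\{\log D_M,\log D_{M'}\}=\sum\tr(G'\,\hat\xi\,G\,\hat\zeta),
\end{equation}
where $(\xi,\zeta)$ runs over a pair of $\omega$-dual bases. The sum does not depend on the choice of this pair.

For families $\varphi=(\varphi_i\colon M_i\to M_i')$ and $\varphi'=(\varphi_i'\colon M_i'\to M_i)$ put $d\varphi=x'\varphi-\varphi x$ and $d\varphi'=x\varphi'-\varphi'x'$. Both maps $d$ are injective by Schur's lemma. Also $\omega(d\varphi,d\varphi')=0$: the two mixed terms cancel because $\varepsilon$ is skew, and the other two cancel by \eqref{eq:pp}. By dimension, the two images are each other's annihilators. Let $\varphi_a$ and $\varphi_a'$ run over matrix units. We can then choose dual bases of the form $(d\varphi_a;\psi_a')$ and $(\psi_a;d\varphi_a')$.

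The maps $\varphi,\varphi'$ commute with the $f$'s, so $\widehat{d\varphi}=L'\varphi-\varphi L$ and $\widehat{d\varphi'}=L\varphi'-\varphi'L'$. Substitution into \eqref{eq:br} gives
\begin{equation}\label{eq:br2}
\{\log D_M,\log D_{M'}\}=\tr(G\,\hat c)-\tr(G'\,\hat c'),
\end{equation}
where
\[
c=\sum_a(\psi_a\varphi_a-\varphi_a'\psi_a')\in E(M,M),\qquad c'=\sum_a(\varphi_a\psi_a-\psi_a'\varphi_a')\in E(M',M').
\]

Let $\Delta(M,M')$ be the determinant of the basis $(d\varphi_a;\psi_a')$ relative to matrix units. The $\psi_a'$ are unique modulo the span of the $d\varphi_a$. So $\Delta$ is a well-defined regular function without zeros on the set of non-isomorphic pairs. All modules are simple, so $\Rep_\alpha$ is smooth and its orbits have codimension two. Hence $\Delta$ extends to a unit on $\Rep_\alpha\times\Rep_\alpha$. The associated graded coordinate ring is a domain, so $\Delta$ is constant.

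Differentiate $\Delta$ along a vector $\xi$ tangent to $\Rep_\alpha$ at $M'$. The derivatives of $d\varphi_a$ and $d\varphi_a'$ are $\xi\varphi_a$ and $-\varphi_a'\xi$. Using $\omega(\psi_a',d\varphi_a')=1$, we get
\[
0=\partial_\xi\log\Delta=\sum_a\big(\omega(\xi\varphi_a,\psi_a)+\omega(\psi_a',\varphi_a'\xi)\big)=\omega(\xi,c').
\]
The left side of \eqref{eq:pp} is the moment map for $\omega$. So the orthogonal complement of the tangent space to $\Rep_\alpha$ is the tangent space to the orbit. Thus $c'=[x',\gamma]$ for a block diagonal $\gamma$, and $\tr(G'\hat c')=\tr(G'[L',\gamma])=0$. Varying $M$ instead gives $\partial_\xi\log\Delta=-\omega(\xi,c)$, and so $\tr(G\hat c)=0$. Now \eqref{eq:br2} proves (b).

(c) Expand $\log D_M-\sum\kappa_i\log\det f_i$ in the $f_i^{-1}$. For a closed path $(i_1,\dots,i_m)$, the coefficient of $\tr(f_{i_1}^{-1}\cdots f_{i_m}^{-1})$ is a fixed non-zero multiple of $\tr(x_{i_1i_2}\cdots x_{i_mi_1})$. Finitely many of the latter traces generate $\C[S_\alpha]$. Traces of distinct cyclic words of bounded length are linearly independent for large $N$, so $D_M$ determines the values of these generators.
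\end{proof}

\subsection{Isomonodromic Lax pairs}
Let now $C$ be any affine Cartan matrix, $U$ balanced, and $\Gamma$ the covering chosen in Subsection~\ref{sec:cov}. Indices refer to vertices of $\Gamma$. The parameters are again elements of $K$, and $\delta=\sum\kappa_i\alpha_i$ is a non-zero multiple of the null root of $C$. Let
\[
\D=K(\lambda)[\eta],\qquad\eta=\delta\,\partial_\lambda,
\]
be the ring of differential operators in the spectral parameter $\lambda$. We first construct an $\alpha$-module with $M_i=\D^{\kappa_i}$, in the manner of \cite{CB99}.

Write $X$ for a collection of $\kappa_i\times\kappa_j$ blocks with $\varepsilon_{ij}=1$, and $Y,Z$ for collections with $\varepsilon_{ij}=-1$. Let the subscript $0$ denote the block diagonal part. Then $\Rep_0$ is given by $[X,Y]_0=0$. It projects onto the space of all $X$, which has dimension $\sum\kappa_i^2$. By (F1), for general $X$ the solutions $Y$ form a line, and $(X,Y)$ is simple for $Y\ne0$. By dimension, the image of $Z\mapsto[X,Z]_0$ is then the whole hyperplane of trace zero.

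Take a general line $X=X(\lambda)$, and normalise the solution $Y=Y(\lambda)$ by $\tr(Y\partial_\lambda X)=-1$. The right side of the linear equation
\begin{equation}\label{eq:Z}
[X,Z]_0=\diag(\alpha_i1_{\kappa_i})+\delta\,(Y\partial_\lambda X)_0
\end{equation}
has trace zero. So it has a solution $Z=Z(\lambda;\alpha)$ that is rational in $\lambda$ and linear in $\alpha$. Any other solution differs from it by a multiple of $Y$. Equation \eqref{eq:Z} says that the blocks of $X$ and $Y\eta+Z$ satisfy \eqref{eq:pp}. Call this module $M$. Its Lax operator is the $h\times h$ first-order operator
\begin{equation}\label{eq:lax}
L(\alpha,f;\lambda,\eta)=\hat Y(\lambda)\,\eta+\hat X(\lambda)+\hat Z(\lambda;\alpha)+\diag(f_i\,1_{\kappa_i}).
\end{equation}
For the types $D_n^{(1)}$, $E_6^{(1)}$, $E_7^{(1)}$, $E_8^{(1)}$ its size is $2n-2$, $12$, $18$, $30$.

\begin{thm}\label{thm:lax}
Let $T\in W$ be given by a word whose lift to $\Gamma$ is a translation. There are $r\in K(\lambda)$ and $A,B\in GL_h(\R\otimes_K\D)$ such that the equation
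\begin{equation}\label{eq:comp}
L(T(\alpha),\bar f;\lambda,\eta+r)\,B=A\,L(\alpha,f;\lambda,\eta)
\end{equation}
is equivalent to $\bar f=T(f)$. That is, the discrete system is the compatibility condition of
\[
L\,\Psi=0,\qquad\bar\Psi=\chi\,B\,\Psi,
\]
where $\chi$ is a scalar function, independent of $f$, with $\delta\,\partial_\lambda\chi=r\chi$.
\end{thm}

The hypothesis holds for all translations if $C$ is simply laced. In general it holds for a power of every element, since translations have finite index in the Weyl group of $\Gamma$.

\begin{proof}
The ring $\D$ is a principal ideal domain, so after each reflection the component at $i$ is again free of rank $\kappa_i$. Choose bases. Lemma~\ref{lem:schur} and \eqref{eq:LDU} give
\[
L_{M^T}(T(f))\,B=A\,L_M(f),
\]
where $A$ and $B$ are products of the unitriangular factors in \eqref{eq:LDU}, their inverses, and changes of bases. It is enough to show that, in suitable bases,
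\begin{equation}\label{eq:goal}
M^T=\big(X,\ Y(\eta+r)+Z(\lambda;T(\alpha))\big).
\end{equation}
Indeed, \eqref{eq:comp} then holds for $\bar f=T(f)$, and it determines $\bar f$ because $B$ is invertible.

Let $\Oo$ be the localisation of $\C[\alpha,\lambda]$ at the prime $\delta$. It is a discrete valuation ring in which all real roots of $C$ are units. So $M$ and $P=M^T$ are defined over $\Oo[\eta]$, and the construction of $P$ commutes with reduction modulo $\delta$. We prove \eqref{eq:goal} modulo $\delta$, and then lift it with the help of a filtration.

\medskip
\emph{Step 1: $P/\delta P\cong M/\delta M$.} We may take the parameters at the vertices of $\Gamma$ to be independent, and specialise them afterwards. Let $\mathcal S$ be the commutative ring $\C(\lambda)[\alpha,\eta]/(\delta)$, localised at the finitely many roots met along the word. It is a factorial domain. Over its field of fractions $\alpha$ is regular, so $P$ and $M$ are absolutely simple. They have the same traces by Lemma~\ref{lem:tr}. Hence the $\mathcal S$-module of homomorphisms $P\to M$ has rank one. It is the kernel of a map between finitely generated projective modules, so it is reflexive and saturated. It is therefore free, with a generator $\phi$ that is non-zero modulo each prime element.

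Over the residue field at any prime element, $M$ is simple. Indeed, if the prime is not a real root, then $\alpha$ stays regular. If it is a real root, then $\eta$ stays transcendental. A proper non-zero submodule would be a submodule of $(X,Y+Z/\eta)$, and its limit at $\eta=\infty$ would contradict the simplicity of $(X,Y)$. So $\phi$ is invertible in codimension one. Then $\det\phi$ is a unit, and $\phi$ is an isomorphism.

\medskip
\emph{Step 2: a filtration on $P$.} Put $\ell_{ij}=0$ if $\varepsilon_{ij}=1$, and $\ell_{ij}=1$ otherwise. Consider an increasing exhaustive filtration of each component of a module by finite free $\Oo$-modules $F_m$, given for large $m$. Call it \emph{good} if $F_m\eta\subset F_{m+1}$, $x_{ij}F_m\subset F_{m+\ell_{ij}}$, and, for large $m$, the quotients $\gr_m=F_m/F_{m-1}$ at each vertex $i$ can be identified with $\Oo^{\kappa_i}$ so that $\eta$ acts as the identity and the $x_{ij}$ act as $(X,Y)$. The filtration of $M$ by the order of operators is good.

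Reflections preserve this property. Suppose that a module, again written $M$, has a good filtration, and put $F_mV=\bigoplus_jF_{m+\ell_{ji}}M_j$. Then $\iota$ has degree $0$ and $\pi$ has degree $1$. Since $(X,Y)$ is simple, $\gr\iota$ and $\gr\pi$ form an exact sequence
\[
0\to\Oo^{\kappa_i}\to\Oo^{2\kappa_i}\to\Oo^{\kappa_i}\to0 .
\]
For a fixed large $m_0$ we have $F_{m_0}M_i\subset\pi(F_{m_0}V)$, because $\pi\iota$ is a unit. Hence $\pi(F_mV)=F_{m+1}M_i$ for large $m$. So the filtration $F_mM_i'=\ker\pi\cap F_mV$ has $\gr_mM_i'=\ker\gr\pi$, which $\gr\iota$ identifies with $\Oo^{\kappa_i}$. Under this identification $\gr\iota'=\gr\iota$ and $\gr\pi'=\gr\pi$. Thus $P$ has a good filtration.

\medskip
\emph{Step 3: comparison modulo $\delta$.} The modules $P/F_mP$ are torsion-free, so the filtration reduces to one of $P/\delta P$. Since $F_{m+1}=F_m+F_m\eta$ for large $m$, there is an integer $d$ with $\phi(F_m)\subset F_{m+d}$ for all large $m$. By dimension, there is a least such $d$. The induced map $\gr\phi$ commutes with $\eta$, so in all large degrees it is one and the same endomorphism of $(X,Y)$. It is non-zero by the choice of $d$, and hence invertible. As $\phi$ is bijective, $\phi(F_m)=F_{m+d}$ for large $m$. We renumber the filtration of $P$ so that $d=0$.

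\medskip
\emph{Step 4: descent.} Starting from a large $m$, define $F_{m-1}P$ to be the kernel of the $\Oo$-linear map
\[
F_mP\to F_{m+1}P/F_mP,\qquad v\mapsto v\eta .
\]
For $m\ge0$ this map is onto modulo $\delta$, and so it is onto by Nakayama's lemma. Its target is free. Hence the kernel is a direct summand of $F_mP$ that reduces to the $(m-1)$-th step of the order filtration of $M/\delta M$. Moreover, $\eta$ induces a bijection $\gr_m\to\gr_{m+1}$. The inclusions $x_{ij}F_{m-1}\subset F_{m-1+\ell_{ij}}$ persist, because the $x_{ij}$ commute with right multiplication by $\eta$. By descending induction we reach $F_{-1}P=0$.

It follows that $P=\bigoplus_{m\ge0}F_0P\,\eta^m$. Take the bases of the $F_0P_i$ that correspond to the standard bases of $\gr_mP_i=\Oo^{\kappa_i}$ for large $m$. In these bases $P=(X,Y\eta+\tilde Z)$, where $\tilde Z$ has entries in $\Oo$. Since $P$ is a $T(\alpha)$-module, $\tilde Z$ solves \eqref{eq:Z} with $T(\alpha)$ in place of $\alpha$. Hence $\tilde Z=Z(\lambda;T(\alpha))+rY$, which is \eqref{eq:goal}.
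\end{proof}

\begin{rem}
In the matrix version, $B$ and $B^{-1}$ have coefficients rational in $\lambda$. So the dynamics preserves the monodromy of $L\Psi=0$, up to the scalar monodromy of $\chi$. The spectral parameter is essential. In the simply laced case, modulo $\delta$ the pair $(\lambda,\eta)$ parametrises a dense subset of $S_\alpha$, and $\det L$ becomes the family of integrals $D_M$. Under the hypotheses of Theorem~\ref{thm:int}(c), this family separates the points of $S_\alpha$.
\end{rem}

\appendix
\section{Examples of Lax operators}\label{app}

\subsection{Type $A_n^{(1)}$}
The matrix $U$ of \cite{Bob24} corresponds to $\varepsilon_{i+1,i}=1$ and $g_{ij}=1$. One can take
\[
x_{0,n}=\lambda,\qquad x_{n,0}=-\eta,\qquad x_{i+1,i}=1,\qquad x_{i,i+1}=-\lambda\eta-(\alpha_0+\dots+\alpha_i)
\]
for $0\le i<n$. Then \eqref{eq:lax} is a periodic tridiagonal matrix with diagonal $(f_0,\dots,f_n)$.

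\subsection{Type $D_4^{(1)}$}
Let $2$ be the central vertex and $\varepsilon_{j2}=1$. Put $\nu=\alpha_0+\alpha_2+\alpha_3+\alpha_4$. The maps $x_{j2}=X_j$ and $x_{2j}=Y_j\eta+Z_j$ satisfy \eqref{eq:pp} for
\begin{align*}
X_0&=(1,-\lambda),& Y_0&=(\lambda,1)^{\top},& Z_0&=(\alpha_0,0)^{\top},\\
X_1&=(0,1),& Y_1&=(\lambda^2-\lambda,0)^{\top},& Z_1&=((\alpha_0+\delta)\lambda+\alpha_3-\nu,\ \alpha_1)^{\top},\\
X_3&=(1,-1),& Y_3&=(-\lambda,-\lambda)^{\top},& Z_3&=(\alpha_3-\nu,-\nu)^{\top},\\
X_4&=(1,0),& Y_4&=(0,\lambda-1)^{\top},& Z_4&=(\alpha_4,\nu)^{\top}.
\end{align*}
The reflections of the non-abelian P$_6$ system in \cite{Bob24} correspond to
\[
(f_0,f_1,f_2,f_3,f_4)=(q-t,\,1,\,p,\,q-1,\,q)
\]
with $t$ central, $g_{12}=g_{21}=0$, and all other $g_{ij}=1$. Eliminating the outer components of $\Psi$ leaves the $2\times2$ system
\[
p\,\psi=\sum_{j=0,3,4}f_j^{-1}\,(\delta\,Y_j\,\partial_\lambda+Z_j)\,(X_j\psi).
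\]
The entries of its leading coefficient $\delta\sum f_j^{-1}Y_jX_j$ commute, and its determinant is $\delta^2\lambda(\lambda-1)(t-\lambda)(f_0f_3f_4)^{-1}$. So the system can be singular only at $\lambda=0,1,t,\infty$, as one expects for the sixth Painlev\'e equation.

\end{document}
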